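\documentclass[headings=small,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the stability of travelling waves under additive noise with H\"older continuous paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
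\maketitle
\vspace{-2cm}

\begin{abstract}
Saef and Stannat obtained short- and long-time bounds on the distance between the orbit of a travelling wave and the solution of a reaction-diffusion equation driven by additive H\"older continuous noise, in particular by self-similar noise. We give a short proof of these bounds. At a time when the solution would leave a tube around the orbit, we compare it with the nearest translate of the wave, and a single energy estimate shows that it cannot leave. No equation for the phase, no evolution system and no expansion in the noise amplitude are needed. The proof uses fewer assumptions and removes the higher-order terms from the bounds.
\end{abstract}

\textbf{MSC (2020).} 35K57, 35C07, 60G22, 60H15

\section{Introduction}

We consider the perturbed reaction-diffusion equation
\begin{equation}\label{eq:main}
\mathrm dV(t)=\big(AV(t)+f(V(t))\big)\dd t+\varepsilon\dd N(t),\qquad V(0)=v,
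\end{equation}
on a domain that is invariant under translations along a unit vector $\nu$. Here $A$ is a diffusion operator, $f$ is a reaction term of polynomial growth and $N$ is a H\"older continuous path in a function space. The initial value $v$ is the profile of a travelling wave $v(\cdot-ct\nu)$ of the unperturbed equation. The question is how far, in $L^2$, the solution moves from the orbit $\Gamma$ of translates of $v$.

Without noise, the stability of $\Gamma$ is classical \cite{FM,Henry}. With noise, the usual first step is to construct a process that tracks the position of the wave. Stannat \cite{St13,St14} introduced a gradient flow for the phase and combined it with a spectral gap inequality; see also \cite{KS}. Hamster and Hupkes \cite{HH19} couple the equation to a stochastic differential equation for the phase. Inglis and MacLaurin \cite{IM} follow minimisers of the $L^2$-distance, including global minimisers, which may jump. Van Winden \cite{vW} avoids a phase equation by updating the phase at discrete times with a spectral projection. The noise in these works is Wiener noise.

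General H\"older paths were treated by Saef and Stannat \cite{SS}. Their main results, Theorems 5.2 and 5.3 of \cite{SS}, concern $H$-self-similar drivers and bound the distance to $\Gamma$ by a term of order $T^H$ on short intervals $[0,T]$, and by a small constant on long ones. Their proof solves the gradient flow for the phase and constructs the evolution system of the linearisation along it. It then splits the error into an Ornstein--Uhlenbeck process for this system and a nonlinear remainder, and estimates the two parts separately.

We show that these steps can be omitted. Subtract from $V$ a damped convolution $z$ of the noise, and suppose that $V-z$ is about to leave a thin tube around $\Gamma$. Choose the translate of $v$ that is nearest at this instant, and let it travel on as an exact solution. The difference is initially orthogonal to the tangent of $\Gamma$, so the spectral gap makes its norm decrease for a short while. This norm is an upper bound for the distance to $\Gamma$, so the solution stays in the tube. Since the phase is chosen only once, it does not matter whether the nearest translate is unique or how it depends on time. For an $\eta$-H\"older path with values in $L^2\cap L^{r+1}$, where $r$ is the degree of $f$, the result is
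\begin{equation}\label{eq:intro}
\sup_{t\le T}\dist(V(t),\Gamma)\le C\,\varepsilon\,(T\wedge1)^{\eta}\,[N]_{[0,T]}
\end{equation}
whenever the right-hand side is below a fixed threshold. Here $[N]$ is the H\"older seminorm. The main results of \cite{SS} follow from \eqref{eq:intro} by scaling (Theorem \ref{thm:main}). We do not recover the first-order expansion of the error that is also derived in \cite{SS}; the stability bounds do not need it.

The ingredients have well-known origins. Testing at a nearest point is the method of the flow-invariance theorems of Bony and Brezis \cite{Bony,Brezis,Red}; see \cite{CDF} for semilinear equations in Hilbert spaces. The orthogonality relation at the nearest translate is standard for solitary waves \cite{Bona}, and \cite{IM} is the closest earlier use of it for stochastic waves. The damped convolution, and the summation by parts behind its estimate, are taken from \cite{SS}, which builds on \cite{GLT,MS}. We prove what we need about them, and no estimate of \cite{SS} enters our argument.

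Section \ref{sec:prelim} lists the assumptions and Section \ref{sec:sol} recalls the notion of solution. The pathwise bound is proved in Section \ref{sec:path} and applied to random drivers in Section \ref{sec:self}. The appendix contains the proofs of two standard facts about mild solutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}

Let $\mathcal O\subset\R^n$ be open and invariant under translations along $\nu$. For a function $w$ on $\mathcal O$ and $\phi\in\R$, put $w_\phi=w(\cdot-\phi\nu)$. We write $L^p=L^p(\mathcal O)$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\langle g,u\rangle=\int_{\mathcal O}gu$. The letter $K$ denotes positive constants that depend only on $A$, $f$ and $v$.

\begin{assumption}\label{as:A}
The linear operator $A$ is defined on a space $D(A)$ of measurable functions and commutes with translations along $\nu$. For $1<p<\infty$, let $A_p$ be its restriction to $\{u\in L^p\cap D(A):Au\in L^p\}$. Then $-A_p$ is densely defined, injective and sectorial, so that $A_p$ generates a bounded analytic semigroup, and $A_2$ is self-adjoint. As in \cite{SS}, these semigroups are understood to agree on common domains, and all are denoted by $S(t)$.
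\end{assumption}

\begin{assumption}\label{as:f}
We have $f=f_0+f_1$, where $f_0$ is a polynomial of odd degree $r\ge3$ with negative leading coefficient, $f_1\in C^2(\R)$, and $f_1'$, $f_1''$ are bounded.
\end{assumption}

\begin{assumption}\label{as:emb}
The space $\V=D((-A_2)^{1/2})$, with $\|u\|_\V^2=\|u\|^2+\|(-A)^{1/2}u\|^2$, embeds continuously into $L^{r+1}$.
\end{assumption}

Since $2<4\le r+1$, the space $\V$ also embeds into $L^4$. Let $\U=L^2\cap L^{r+1}$, with the larger of the two norms. For $0\le\gamma<1$, let $\U_{-\gamma}$ be the extrapolation space with norm $\|(-A)^{-\gamma}\cdot\|_\U$, so that $\U_0=\U$. We use this space only through the smoothing estimate for bounded analytic semigroups \cite[Section 3.4]{Haase}: there is $M=M(A,r,\gamma)$ such that
\begin{equation}\label{eq:smooth}
\|S(\tau)x\|_\U+\tau\|AS(\tau)x\|_\U\le M\tau^{-\gamma}\|x\|_{\U_{-\gamma}},\qquad\tau>0.
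\end{equation}

\subsection{Travelling wave solutions}

\begin{assumption}\label{as:wave}
The profile $v\in D(A)\cap C^1(\mathcal O)\cap L^\infty$ satisfies $\psi:=\nu\cdot\nabla v\in L^2$ and $Av+f(v)=-c\psi$ for some $c\in\R$.
\end{assumption}

\begin{assumption}\label{as:gap}
There are $\kappa,C_*>0$ such that, for all $\phi\in\R$ and $u\in\V$,
\begin{equation}\label{eq:gap}
-\|(-A)^{1/2}u\|^2+\langle f'(v_\phi)u,u\rangle\le-\kappa\|u\|_\V^2+C_*\langle u,\psi_\phi\rangle^2 .
\end{equation}
\end{assumption}

These five assumptions are in force throughout. They are implied by Assumptions 1--8 of \cite{SS}. We have replaced the Gagliardo--Nirenberg inequalities of \cite{SS}, and the condition on their exponents, by the embedding in Assumption \ref{as:emb}. We have also dropped the condition on second derivatives of $v$ in the case $c=0$.

Since $v_\phi-v=-\int_0^\phi\psi_a\dd a$, the map $\phi\mapsto v_\phi-v$ is $C^1$ with values in $L^2$, with derivative $-\psi_\phi$. We set
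\[
\Gamma=\{v_\phi:\phi\in\R\},\qquad\dist(W,\Gamma)=\inf_{\phi\in\R}\|W-v_\phi\|\quad\text{for }W\in v+L^2 .
\]
All we need to know about $f$ is that, for $|a|\le\|v\|_{L^\infty}$ and $y\in\R$,
\begin{equation}\label{eq:f}
f'(a+y)-f'(a)\le K|y|,\qquad|f(a+y)-f(a)|\le K(|y|+|y|^r).
\end{equation}
The first bound holds for $|y|\le1$ because $f\in C^2$, and for $|y|>1$ because $f'$ is bounded from above. The second follows from $|f'(x)|\le K(1+|x|^{r-1})$.

\section{Mild solutions}\label{sec:sol}

Let $0\le\gamma<\eta\le1$ and $\alpha=\eta-\gamma$. Let $N\colon[0,T]\to\U_{-\gamma}$ be $\eta$-H\"older continuous, and write $[N]_I$ for its H\"older seminorm on an interval $I$. Following \cite{GLT}, define the convolution
\begin{equation}\label{eq:Y}
Y_{s,t}=\varepsilon\lim\sum_{k}S(t-t_k)\big(N(t_{k+1})-N(t_k)\big),\qquad Y(t)=Y_{0,t},
\end{equation}
where the limit is taken along partitions $s=t_0<\dots<t_m=t$ whose mesh tends to zero.

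\begin{lemma}\label{lem:Y}
The limit \eqref{eq:Y} exists in $\U$, and $Y\in C([0,T];\U)$. For $0\le s\le t\le T$,
\begin{equation}\label{eq:Ybound}
Y_{s,t}=Y(t)-S(t-s)Y(s),\qquad\|Y_{s,t}\|_\U\le M(1+\alpha^{-1})\,\varepsilon\,[N]_{[s,t]}\,(t-s)^\alpha .
\end{equation}
\end{lemma}

\begin{definition}\label{def:sol}
A path $V$ is a \emph{solution} of \eqref{eq:main} if $t\mapsto V(t)-v_{ct}$ belongs to $C([0,T];L^2)\cap L^{r+1}(0,T;L^{r+1})$ and
\begin{equation}\label{eq:mild}
V(t)-v_{ct}=\int_0^tS(t-s)\big(f(V(s))-f(v_{cs})\big)\dd s+Y(t),\qquad0\le t\le T.
\end{equation}
\end{definition}

This is the notion of solution in \cite{SS}, where existence and uniqueness are established. Our bounds are a priori estimates and hold for any solution. They rest on the usual energy identity, which we use in the following form.

\begin{lemma}\label{lem:energy}
Let $p=r+1$ and $p'=p/(p-1)$. Suppose that $u\in C([0,T];L^2)\cap L^p(0,T;L^p)$, that $g\in L^2(0,T;L^2)+L^{p'}(0,T;L^{p'})$, and that $u(t)=S(t)u(0)+\int_0^tS(t-s)g(s)\dd s$. Then $u\in L^2(0,T;\V)$, the function $\|u\|^2$ is absolutely continuous, and
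\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2=-\|(-A)^{1/2}u\|^2+\langle g,u\rangle\qquad\text{for a.e. }t.
\]
\end{lemma}

Both lemmas are proved in the appendix.

\section{Pathwise stability}\label{sec:path}

Fix a path $N$ as above and a solution $V$. The aim of this section is the following bound.

\begin{theorem}\label{thm:path}
There are $\delta_*>0$, depending only on $A,f,v$, and $C_{\eta,\gamma}>0$, depending in addition on $\eta$ and $\gamma$, with the following property. If
\[
\Theta:=C_{\eta,\gamma}\,\varepsilon\,(T\wedge1)^{\eta-\gamma}\,[N]_{[0,T]}\le\delta_*,
\]
then $\sup_{t\le T}\dist(V(t),\Gamma)\le\Theta$.
\end{theorem}

This contains both the short-time and the long-time bound of \cite[Theorem 4.19]{SS}, with $C_S=C_L=C_{\eta,\gamma}$ and $z_*=\delta_*$ in the notation used there.

\subsection{Nearest translates}

\begin{lemma}\label{lem:near}
There is $d_0>0$ such that, for every $W\in v+L^2$ with $\dist(W,\Gamma)<d_0$, some $\phi\in\R$ satisfies
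\[
\|W-v_\phi\|=\dist(W,\Gamma),\qquad\langle W-v_\phi,\psi_\phi\rangle=0 .
\]
\end{lemma}

\begin{proof}
If $\Gamma=\{v\}$, then $\psi=0$ and the claim is trivial. Otherwise fix $a$ with $w:=v_a-v\ne0$, and put $d_0=\|w\|/4$. As $|\phi|\to\infty$ we have $\langle w_\phi,w\rangle\to0$, and hence
\[
2\|v_\phi-v\|\ge\|(v_\phi-v)_a-(v_\phi-v)\|=\|w_\phi-w\|\longrightarrow\sqrt2\,\|w\| .
\]
Thus $\|v_\phi-v_{\phi'}\|>2d_0$ when $|\phi-\phi'|$ is large, so the non-empty set $\{\phi:\|W-v_\phi\|<d_0\}$ is bounded. Therefore the $C^1$ function $\phi\mapsto\|W-v_\phi\|^2$ attains its minimum. Its derivative $2\langle W-v_\phi,\psi_\phi\rangle$ vanishes there.
\end{proof}

\subsection{The damped convolution}

Define $z\in C([0,T];\U)$ by
\begin{equation}\label{eq:z}
z(t)=Y(t)-\int_0^te^{-(t-s)}S(t-s)Y(s)\dd s=\int_0^\infty e^{-\tau}\,Y_{(t-\tau)_+,\,t}\dd\tau .
\end{equation}
The two expressions agree by the identity in \eqref{eq:Ybound}. Inserting the first one and using Fubini's theorem, we get
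\begin{equation}\label{eq:Yz}
\int_0^tS(t-s)z(s)\dd s=\int_0^t\Big(1-\int_\sigma^te^{-(s-\sigma)}\dd s\Big)S(t-\sigma)Y(\sigma)\dd\sigma=Y(t)-z(t).
\end{equation}
By Jensen's inequality, $\int_0^\infty e^{-\tau}(\tau\wedge t)^\alpha\dd\tau\le(t\wedge1)^\alpha$. So the second expression and \eqref{eq:Ybound} give
\begin{equation}\label{eq:zbound}
\sup_{t\le T}\|z(t)\|_\U\le M(1+\alpha^{-1})\,\varepsilon\,(T\wedge1)^\alpha\,[N]_{[0,T]} .
\end{equation}

\subsection{Stability for small noise}

\begin{proposition}\label{prop:tube}
There are $\Lambda,\zeta_*>0$, depending only on $A,f,v$, such that
\[
\sup_{t\le T}\|z(t)\|_\U\le\zeta\le\zeta_*\qquad\text{implies}\qquad\sup_{t\le T}\dist(V(t),\Gamma)\le(\Lambda+1)\zeta .
\]
\end{proposition}

The proof compares $W:=V-z$ with exact travelling waves by means of the next lemma.

\begin{lemma}\label{lem:ineq}
Suppose that $\sup_{t\le T}\|z(t)\|_\U\le\zeta\le1$. Fix $\phi\in\R$ and let $u(t)=W(t)-v_{\phi+ct}$. Then $\|u\|^2$ is absolutely continuous and, for a.e.\ $t$,
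\begin{equation}\label{eq:ineq}
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2\le-\big(\kappa-K\|u\|-K\zeta\big)\|u\|_\V^2+K\zeta\|u\|_\V+C_*\langle u,\psi_{\phi+ct}\rangle^2 .
\end{equation}
\end{lemma}

\begin{proof}
The difference $q(t)=v_{ct}-v_{\phi+ct}$ is uniformly bounded and $C^1$ with values in $L^2$. By Assumption \ref{as:wave} and translation invariance, $q'=Aq+f(v_{ct})-f(v_{\phi+ct})$. In particular $Aq\in L^2$, so $q$ is a classical solution of this equation in $L^2$, and hence a mild one. Adding its mild formulation to \eqref{eq:mild} and using \eqref{eq:Yz}, we find that $u=(V-v_{ct})-z+q$ satisfies
\[
u(t)=S(t)u(0)+\int_0^tS(t-s)g(s)\dd s,\qquad g=f(a+z+u)-f(a)+z,
\]
where $a(t)=v_{\phi+ct}$. Both $u$ and $z$ lie in $C([0,T];L^2)\cap L^{r+1}(0,T;L^{r+1})$. By the second bound in \eqref{eq:f}, Lemma \ref{lem:energy} therefore applies.

The mean value theorem and \eqref{eq:f} give the pointwise estimate
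\begin{align*}
gu&=\big(f(a+z+u)-f(a+z)\big)u+\big(f(a+z)-f(a)+z\big)u\\
&\le f'(a)u^2+K(|u|+|z|)u^2+K(|z|+|z|^r)|u| .
\end{align*}
By H\"older's inequality, Assumption \ref{as:emb} and $\zeta\le1$,
\begin{align*}
\langle g,u\rangle-\langle f'(a)u,u\rangle&\le K(\|u\|+\|z\|)\|u\|_{L^4}^2+K\|z\|\|u\|+K\|z\|_{L^{r+1}}^r\|u\|_{L^{r+1}}\\
&\le K(\|u\|+\zeta)\|u\|_\V^2+K\zeta\|u\|_\V .
\end{align*}
Insert this into the energy identity and use \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
With $K$ as in \eqref{eq:ineq}, put $\Lambda=2K/\kappa$. Choose $\zeta_*\in(0,1]$ such that $K(\Lambda+1)\zeta_*<\kappa/2$ and $\Lambda\zeta_*<d_0$. We may assume that $\zeta>0$, since the case $\zeta=0$ follows by taking a limit. The function $D(t)=\dist(W(t),\Gamma)$ is continuous and $D(0)=0$. As $\|V-W\|\le\zeta$, it suffices to show that $D\le\Lambda\zeta$.

Suppose not. Then there are $s<t_1$ with $D(s)=\Lambda\zeta$ and $D>\Lambda\zeta$ on $(s,t_1]$. By Lemma \ref{lem:near}, we can choose $\phi$ such that $u(t)=W(t)-v_{\phi+ct}$ satisfies
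\[
\|u(s)\|=\Lambda\zeta,\qquad\langle u(s),\psi_{\phi+cs}\rangle=0 .
\]
For $t$ near $s$ we have $0<\|u\|\le\|u\|_\V$, so \eqref{eq:ineq} yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2\le-m(t)\|u\|_\V^2,\qquad m(t):=\kappa-K\|u\|-K\zeta-\frac{K\zeta}{\|u\|}-C_*\frac{\langle u,\psi_{\phi+ct}\rangle^2}{\|u\|^2}.
\]
The function $m$ involves only $L^2$ quantities, so it is continuous near $s$. Moreover, $m(s)=\kappa/2-K(\Lambda+1)\zeta>0$. Hence $\|u\|$ does not increase on some interval $[s,s+h]$ with $h>0$. On this interval $D(t)\le\|u(t)\|\le\Lambda\zeta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Put $\delta_*=(\Lambda+1)\zeta_*$ and $C_{\eta,\gamma}=(\Lambda+1)M(1+\alpha^{-1})$. By \eqref{eq:zbound}, Proposition \ref{prop:tube} applies with $\zeta=\Theta/(\Lambda+1)$.
\end{proof}

\begin{remark}
A variant in \cite{SS} allows $f_0$ to be zero or linear, and then only provides the embedding $\V\subset L^3$. Our proof covers it with $\U=L^2$. Indeed, $f$ is now Lipschitz, so the terms $|z|^r$ disappear and Lemma \ref{lem:energy} is needed only with $p=2$. Moreover $f'(a+y)-f'(a)\le K|y|^{2/3}$ and $\int u^2|y|^{2/3}\le\|u\|_{L^3}^2\|y\|^{2/3}$. Thus $K\|u\|+K\zeta$ is replaced by $K(\|u\|+\zeta)^{2/3}$ in \eqref{eq:ineq}, which only changes the choice of $\zeta_*$.
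\end{remark}

\section{Application to self-similar processes}\label{sec:self}

Let $(X(t))_{t\ge0}$ be a stochastic process in $\U$ whose paths are locally $\eta$-H\"older continuous. Let $V$ be the solution of \eqref{eq:main} with $N=X$, and write $C_\eta=C_{\eta,0}$. The process is \emph{$H$-self-similar} if $(X(at))_{t\ge0}$ and $(a^HX(t))_{t\ge0}$ have the same law for every $a>0$.

\begin{theorem}\label{thm:main}
Let $X$ be $H$-self-similar and let $\varepsilon,T,\delta>0$. Then
\begin{align}
\PP\Big(\sup_{t\le T}\dist(V(t),\Gamma)\le C_\eta T^H\Big)&\ge\PP\Big([X]_{[0,1]}\le\frac1\varepsilon\Big)&&\text{if }T^H\le\frac{\delta_*}{C_\eta},\label{eq:short}\\
\PP\Big(\sup_{t\le T}\dist(V(t),\Gamma)\le C_\eta\delta\Big)&\ge\PP\Big([X]_{[0,1]}\le\frac{\delta}{\varepsilon T^{H-\eta}}\Big)&&\text{if }\delta\le\frac{\delta_*}{C_\eta}.\label{eq:long}
\end{align}
The constant $\delta_*$ is independent of $H,T,\varepsilon,\eta$, and $C_\eta$ is independent of $H,T,\varepsilon$.
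\end{theorem}

\begin{proof}
The H\"older seminorm of a continuous path is a supremum over countably many pairs of times. Self-similarity therefore shows that $[X]_{[0,T]}$ has the law of $T^{H-\eta}[X]_{[0,1]}$. Hence the right-hand sides of \eqref{eq:short} and \eqref{eq:long} are the probabilities of the events
\[
\{\varepsilon T^\eta[X]_{[0,T]}\le T^H\}\qquad\text{and}\qquad\{\varepsilon[X]_{[0,T]}\le\delta\}.
\]
On the first event $\Theta\le C_\eta T^H$, and on the second $\Theta\le C_\eta\delta$. Now apply Theorem \ref{thm:path} with $\gamma=0$.
\end{proof}

Theorems 5.2 and 5.3 of \cite{SS} state the same inequalities with the larger error bound $x+\rho\sum_{k=3}^{r+1}x^{k/2}$ in place of $x$, where $x=C_ST^H$ and $x=C_L\delta$, respectively. They follow with $C_S=C_L=C_\eta$, $z_*=\delta_*$ and any $\rho>0$.

We close with a by-product. The average \eqref{eq:z} gives little weight to the distant past, so it is enough to control the noise on unit intervals. A union bound, as in \cite{vW}, then gives the following estimate.

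\begin{corollary}
Let $X$ have stationary increments, and put $C'_\eta=3MC_\eta$. For all $\varepsilon,T>0$ and $0<\delta\le\delta_*/C'_\eta$,
\[
\PP\Big(\sup_{t\le T}\dist(V(t),\Gamma)\le C'_\eta\delta\Big)\ge1-\lceil T\rceil\,\PP\Big([X]_{[0,1]}>\frac\delta\varepsilon\Big).
\]
\end{corollary}

\begin{proof}
The event that $\varepsilon[X]_{[k,k+1]}\le\delta$ for all integers $0\le k<\lceil T\rceil$ has at least the stated probability. Assume that it occurs. The integers cut $[s,t]\subset[0,T]$ into at most $t-s+2$ intervals $[s_i,s_{i+1}]$, and $Y_{s,t}=\sum_iS(t-s_{i+1})Y_{s_i,s_{i+1}}$. By \eqref{eq:smooth} and \eqref{eq:Ybound}, $\|Y_{s,t}\|_\U\le M^2(1+\eta^{-1})\delta\,(t-s+2)$. Now \eqref{eq:z} gives $\|z(t)\|_\U\le3M^2(1+\eta^{-1})\delta=C'_\eta\delta/(\Lambda+1)$, and Proposition \ref{prop:tube} applies.
\end{proof}

If $[X]_{[0,1]}$ has Gaussian tails, as it does for fractional Brownian motion, this gives stability up to times that are exponentially large in $\delta^2/\varepsilon^2$. Such time scales are known for Wiener noise \cite{HH20,vW}. For fractional noise they were suggested on heuristic grounds at the end of \cite[Section 5]{SS}.

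\appendix
\section{Proofs of the lemmas on mild solutions}

\begin{proof}[Proof of Lemma \ref{lem:Y}]
Let $\pi(\sigma)$ be the first partition point not smaller than $\sigma$. Summation by parts turns the sum in \eqref{eq:Y} into
\begin{align*}
&S(t-s)\big(N(t)-N(s)\big)+\sum_{k=1}^{m-1}\big(S(t-t_k)-S(t-t_{k-1})\big)\big(N(t)-N(t_k)\big)\\
&\qquad=S(t-s)\big(N(t)-N(s)\big)-\int_0^{t-s}AS(\tau)\big(N(t)-N(\pi(t-\tau))\big)\dd\tau .
\end{align*}
We have $0\le t-\pi(t-\tau)\le\tau$. By \eqref{eq:smooth}, the first term has $\U$-norm at most $M[N]_{[s,t]}(t-s)^\alpha$, and the integrand has $\U$-norm at most $M[N]_{[s,t]}\tau^{\alpha-1}$. Dominated convergence shows that the limit exists and obeys the bound in \eqref{eq:Ybound}. The limit is given by the same formula with $\pi(t-\tau)$ replaced by $t-\tau$, so dominated convergence also shows that $Y$ is continuous. The identity in \eqref{eq:Ybound} follows by taking partitions of $[0,t]$ that contain $s$.
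\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
For $h>0$, the operator $S(h)$ is symmetric and maps $L^2$ boundedly into $D(A_2)\subset\V\subset L^p$. By duality it maps $L^{p'}$ boundedly into $L^2$. Since $S(h)=S(h/2)^2$, it follows that $S(h)g\in L^1(0,T;D(A_2))$. Also $S(h)u(0)\in D(A_2)$. Hence $u^h=S(h)u$ is absolutely continuous in $L^2$, with $(u^h)'=Au^h+S(h)g$ almost everywhere. Testing with $u^h$ gives
\[
\frac12\|u^h(t)\|^2-\frac12\|u^h(0)\|^2+\int_0^t\|(-A)^{1/2}u^h\|^2\dd s=\int_0^t\langle g,S(2h)u\rangle\dd s .
\]
Let $h\downarrow0$. Then $u^h(t)\to u(t)$ in $L^2$ for every $t$, and $S(2h)u\to u$ in both $L^2(0,T;L^2)$ and $L^p(0,T;L^p)$. By the spectral theorem, $\|(-A)^{1/2}u^h\|$ increases to $\|(-A)^{1/2}u\|$, which is read as $+\infty$ if $u\notin\V$. Monotone convergence now gives $u\in L^2(0,T;\V)$ and the integrated form of the claimed identity.
\end{proof}

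\end{document}
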